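\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\equpt}{\mathcal{E}_{qu}}
\newcommand{\sensi}{\mathcal{S}_{ens}}
\newcommand{\nono}{\mathcal{N}}
\newcommand{\sguard}{\mathtt{guard}}
\newcommand{\sbeg}{\mathtt{begin}}
\newcommand{\send}{\mathtt{end}}
\newcommand{\stap}{\mathtt{tap}}
\newcommand{\idle}{\mathtt{idle}}
\newcommand{\wait}{\mathtt{wait}}
\newcommand{\push}{\mathtt{push}}

\title{Topological Dynamics of Reversible Cellular Automata:
Beyond the Arithmetical Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A one-dimensional cellular automaton (CA) is either sensitive or has an
equicontinuous point. Sablik and Theyssier showed that a third class appears
in dimension 2, and that none of the three classes is recursively enumerable or
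co-recursively enumerable. Sensitivity has since been proved
$\Sigma^0_3$-complete. We determine the complexity of the two other classes: in
every dimension $d\ge2$, having an equicontinuous point is
$\Sigma^1_1$-complete and belonging to the third class is $\Pi^1_1$-complete.
Both results already hold for reversible CA. Our construction works on every
finitely generated group that is not virtually cyclic. As a consequence,
K\r{u}rka's dichotomy holds on a finitely generated group if and only if the
group is virtually cyclic.
\end{abstract}

\section{Introduction}

A cellular automaton updates all the cells of a lattice, or more generally of a
group, by one local rule. A basic question about the resulting dynamical system
is whether a finite region can be shielded forever from changes made far away.
The possible answers split CA into three classes:
\begin{itemize}
\item $\equpt$, the CA having an equicontinuous point;
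\item $\sensi$, the CA that are sensitive to initial conditions;
\item $\nono$, the remaining ones.
\end{itemize}
K\r{u}rka \cite{kurka} proved that $\nono$ is empty in dimension 1. This is
known as K\r{u}rka's dichotomy. Sensitivity is undecidable in that dimension
\cite{dfv}, even for reversible CA \cite{lukkarila}.

Sablik and Theyssier \cite{st} showed that the dichotomy fails in every
dimension $d\ge2$. Their main theorem states that each of the three classes is
then neither recursively enumerable (r.e.) nor co-r.e., and that any two of them
are recursively inseparable. Their automata erode ill-formed obstacles and are
therefore irreversible. They asked what happens for reversible or surjective CA,
and on which Cayley graphs the dichotomy holds.

Two lines of work followed. Favereau and Salo \cite{fs} proved that $\sensi$ is
$\Pi^0_2$-complete in dimension 1 and $\Sigma^0_3$-complete in higher
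dimensions. The existence of equicontinuous points for $d\ge2$ is left open in
their Table~1. On the side of groups, Audouard and Theyssier \cite{at} proved
that the dichotomy holds on virtually $\Z$ groups, passes to subgroups, and
fails on non-abelian free groups. Bitar conjectured that it fails on groups that
are not virtually cyclic (\cite[Conjecture 5.2.25]{bitar}, see \cite{bgt}).
Barbieri, Garc\'ia-Ramos and Taati \cite{bgt} settled the corresponding question
for Gilman's measure-theoretic dichotomy.

In this paper we show that, for $d\ge2$, the class $\equpt$ is
$\Sigma^1_1$-complete and the class $\nono$ is $\Pi^1_1$-complete
(Theorem~\ref{thm:main}). They cannot be separated by an arithmetical set, or
even by a hyperarithmetical one. Together with \cite{fs}, this gives the exact
complexity of all three classes.

Moreover, the automata we build are reversible. To our knowledge, no reversible
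or even surjective CA was known to lie in $\nono$. They also exist on every
finitely generated group that is not virtually cyclic, including torsion groups
and groups with undecidable word problem. This proves Bitar's conjecture for
finitely generated groups and characterises the countable groups satisfying the
dichotomy (Corollary~\ref{cor:dicho}).

All these results come from one construction (Section~\ref{sec:core}). It turns
an r.e.\ tree into a reversible CA that is in $\sensi$ if the tree is finite, in
$\equpt$ if the tree has an infinite branch, and in $\nono$ otherwise. The
picture of obstacles surrounded by an infiltrating liquid is taken from
\cite{st}. The aperiodic grid of Section~\ref{sec:test} is a variant of the
$p$-adic Sudoku of Greenfeld and Tao \cite{gt1,gt2}. We also use the classical
second-order technique for obtaining reversibility \cite{tm}, and local moves in
the style of kinetically constrained models \cite{rs}.

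\section{Definitions}

Let $G$ be a countable group, whose elements are called \emph{cells}, and let
$\mathcal A$ be a finite alphabet. A \emph{cellular automaton} is a map
$F:\mathcal A^G\to\mathcal A^G$ such that $F(x)(g)$ is a fixed function of
$(x(gh))_{h\in V}$, for some finite \emph{neighbourhood} $V\subseteq G$. It is
\emph{reversible} if it is bijective.

When $G$ is finitely generated, we fix a finite symmetric generating set $S$
with $1\notin S$. Graph-theoretic terms refer to the Cayley graph, in which $g$
is adjacent to $gs$ for $s\in S$. We write $\partial X$ for the set of cells
outside $X$ that are adjacent to $X$. A \emph{ray} is an infinite simple path.
In decision problems, a CA is given by its alphabet, its neighbourhood (as words
over $S$) and its transition table.

Let $D,E\subseteq G$ be finite. A pattern $u\in\mathcal A^D$ \emph{blocks} $E$
if $F^t(x)_E=F^t(y)_E$ for all $t\ge0$ and all configurations $x,y$ extending
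$u$. In these terms, the usual metric definitions read as follows.
\begin{itemize}
\item $x$ is an \emph{equicontinuous point} if every finite set is blocked by
some finite restriction of $x$.
\item $F$ is \emph{sensitive} if some finite set is blocked by no pattern.
\end{itemize}

A CA $F$ on a subgroup $H\le G$ lifts to a CA $F^\uparrow$ on $G$ with the same
local rule. The following is known, see \cite{st,at}.

\begin{proposition}\label{prop:lift}
$F$ and $F^\uparrow$ belong to the same class among $\equpt$, $\sensi$ and
$\nono$. If $F$ is reversible, so is $F^\uparrow$.
\end{proposition}
\begin{proof}
$F^\uparrow$ runs an independent copy of $F$ on each left coset of $H$. A finite
set meets finitely many cosets, and it is blocked exactly when it is blocked in
each of them. So blocking patterns and equicontinuous points can be restricted
to $H$, or copied to the cosets.\qed
\end{proof}

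A finitely generated group is \emph{one-ended} if the complement of every finite
set has exactly one infinite component. This is the case of $\Z^d$ for $d\ge2$.
We use the following standard consequence of Stallings' theorem
\cite{stallings}: a finitely generated group that is not virtually cyclic is
one-ended or contains a free group of rank 2.

A \emph{tree} is a non-empty set of finite words over $\N$ that is closed under
prefixes. We write $\sigma'\prec\sigma$ if $\sigma'$ is a proper prefix of
$\sigma$. For the arithmetical and analytical hierarchies we refer to
\cite{rogers}.

\section{Testing Circular Words}\label{sec:test}

Our automaton has to check computations written along cycles of the Cayley
graph, without erasing anything. We do this by sliding tracks along the cycles.

A \emph{test} consists of finitely many \emph{tracks}, each with a finite
alphabet and a speed in $\N$, and of a set of forbidden windows. Consider a
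circular word indexed by $\Z/N\Z$, and fill each track with a word of the same
length. At time $t$, position $i$ displays its own letter and, for each track
$b$ of speed $v$, the entry $b(i-vt)$. There is an \emph{error} at $(i,t)$ if
what is displayed at $i-1,i,i+1$ is forbidden. The display is periodic in $t$.
The word \emph{passes} the test if some filling never produces an error.

\subsection{An Aperiodic Grid}

The main difficulty is to reject a cycle that looks everywhere like the middle
of a computation. For this we use a constraint with no periodic solution.

Let $p=11$. For an integer $m\ne0$, let $\varphi(m)\in\Fp$ be the residue of
$m/p^k$, where $p^k$ is the largest power of $p$ dividing $m$. Let $\mathcal T$
be the finite set of tuples $(\varphi(a+bn))_{0\le n<p^2}$, where $a,b\in\Z$ and
no term $a+bn$ is zero. A function with values in $\Fp$ \emph{follows} an affine
function $\ell$ modulo $p$ if it agrees with $\ell$ wherever $\ell\ne0$. In the
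definition of $\mathcal T$ we may assume that $p$ does not divide both $a$ and
$b$. The tuple then follows the non-zero affine function $a+bn$.

A grid $B:\{0,\dots,p^2-1\}\times\Z\to\Fp$ is \emph{regular} if
\begin{enumerate}
\item for all $i,t\in\Z$, the tuple $(B(n,i+tn))_n$ is in $\mathcal T$;
\item for each $n$ there is $c_n\in\Fp$ such that $B(n,\cdot)$ follows
$m\mapsto m+c_n$.
\end{enumerate}
The next lemma is a variant of results of \cite{gt1,gt2}.

\begin{lemma}[aperiodicity]\label{lem:grid}
No regular grid is periodic in its second variable.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $B$ be a regular grid with the smallest possible
period $N$. Choose $m$ with $m+c_0$ and $m+N+c_0$ non-zero modulo $p$. Since
$B(0,m)=B(0,m+N)$, we get $p\mid N$. We will build a regular grid of period
$N/p$.

First, $c_n$ is an affine function of $n$. Let $W$ consist of four consecutive
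values of $n$. At least seven residues $i$ satisfy $i+c_n\ne0$ on $W$. For each
of them, $B(\cdot,i)$ equals $i+c_n$ on $W$ and follows a non-zero affine
function $\ell_i$, which has at most one zero in $W$. So $\ell_i-i$ agrees with
$c$ at three points of $W$. Any two of these functions agree at two points,
hence they are all the same function $\ell$. If $\ell(n)\ne c_n$ for some
$n\in W$, then $\ell(n)+i=0$ for all seven residues, which is absurd. Thus $c$
is affine on every $W$, and therefore everywhere.

After a shear $m\mapsto m+\alpha n+\gamma$ we may assume that all $c_n$ are $0$.
Put $B'(n,m)=B(n,pm)$. This grid has period $N/p$ and satisfies condition 1. To
prove condition 2, fix $0\le r<p$ and put $A(k,m)=B'(r+pk,m)$ for $0\le k<p$.
Call \emph{line} a set $\{(k,m_0+tk):0\le k<p\}$ with $p\nmid t$.

We claim that each line has a \emph{constant} $c$ such that $A(k,m)=m+c$ at all
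its points with $m+c\ne0$. Indeed, write $B(n,pm_0+t(n-r))=\varphi(a+bn)$ with
$a,b$ not both divisible by $p$. This tuple follows both $a+bn$ and $t(n-r)$, so
these two functions coincide modulo $p$. Hence $b\equiv t$ and $a+br=pa'$ for an
integer $a'$. Then $A(k,m_0+tk)=\varphi(a'+bk)$ follows $a'+tk$, and we can take
$c=a'-m_0$.

Suppose that lines $\ell,\ell'$ have constants $c\ne c'$. Call a point $(k,m)$
bad if $m\equiv-c$ or $m\equiv-c'$. Each line has two bad points. Among the nine
values $1\le k\le p-2$, there is one such that $\ell$ is not bad at $k$ and
$\ell'$ is not bad at $k-1$ or $k+1$. Let $(k,m)$ be this point of $\ell$. One
of the two points $(k\pm1,m')$ of $\ell'$ has $m'\not\equiv m$. Let $c''$ be a
constant of the line through $(k,m)$ and this point. Then
\[
(c''=c\ \text{ or }\ m\equiv-c'')\qquad\text{and}\qquad
(c''=c'\ \text{ or }\ m'\equiv-c'').
\]
The four cases give $c=c'$, $m'\equiv-c$, $m\equiv-c'$ or $m\equiv m'$, and all
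are excluded. So all lines have the same constant. Since lines cover the domain
of $A$, the grid $B'$ satisfies condition 2.\qed
\end{proof}

\subsection{Adding a Computation}

\begin{lemma}[testing]\label{lem:test}
From an index of an r.e.\ language $L\subseteq\Sigma^+$, one can compute a test
for circular words over $\Sigma\cup\{\square\}$ such that:
\begin{enumerate}
\item every word that passes contains $\square$, and all its maximal
$\square$-free factors are in $L$;
\item if $\omega\in L$, then $\omega\square^{N-|\omega|}$ passes for every large
enough power $N$ of $11$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{clock} is a family of $p^2$ tracks with speeds $0,\dots,p^2-1$, whose
entries are triples $(x,y,z)\in\Fp^3$. We impose the following constraints.
\begin{itemize}
\item From one position to the next, $y$ increases by $1$ and $z$ increases by
$0$ or $1$. A position where $z$ has just increased is a \emph{jump}, and a jump
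with $z=0$ is an \emph{origin}.
\item If $y\ne0$, then $x=y$.
\item The $p^2$ values of $x$ displayed at a position form a tuple of
$\mathcal T$, unless all $p^2$ tracks display a jump there.
\end{itemize}
In a filling without errors, the exception in the last item must occur, since
otherwise the values of $x$ would form a periodic regular grid. So every track
has a jump. Its component $z$ then takes all values, and the track has an
origin.

Conversely, let $N=p^h$ with $h\ge2$. On every track, write at position
$0\le m<N$ the triple $(\varphi(m),\,m\bmod p,\,\lfloor m/p^{h-1}\rfloor)$, with
$\varphi(0)=1$. The only origin is $0$. If at most one of the numbers $i-nt$,
$0\le n<p^2$, is divisible by $N$, change $i$ modulo $N$ so that this number, if
any, equals $N$. This shows that the displayed tuple is in $\mathcal T$. If two
of them are divisible by $N$, then $p^{h-1}$ divides $t$ and $i$, and all tracks
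display a jump. So this filling has no error, and neither do its translates.

Let $\mathcal M$ be a deterministic one-tape Turing machine accepting $L$. We
may assume that it never repeats a configuration, never moves left of its first
cell, and accepts only on that cell. Our test uses two clocks, a track $a$ of
speed $0$ and a track $b$ of speed $2$ over the same alphabet as $a$. The track
$a$ contains separators $\#$ and configuration symbols of $\mathcal M$, that is,
tape symbols possibly carrying a state. A \emph{row} is a maximal $\#$-free
factor of $a$. Each row has two bits, \emph{initial} and \emph{final}, repeated
at all its positions. We impose the following constraints, all of which are
local.
\begin{itemize}
\item There is a $\#$ at each origin of the speed $0$ track of the first clock.
\item Letters of $\Sigma$ occur only at positions of initial rows. In such a row
they form a prefix, and the row is the initial configuration of $\mathcal M$ on
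this prefix, padded with blanks.
\item A final row starts with the accepting state.
\item Where the speed $1$ track of the first clock displays an origin, $b$ and
$a$ display the same entry.
\item Suppose that the speed $1$ track of the second clock displays an origin.
If the position is in a non-final row, then $b$ displays the configuration
symbol found there after one step of $\mathcal M$. It is an error if this step
is undefined or leaves the row. If the position is a $\#$ next to a non-final
row, then $b$ displays $\#$.
\end{itemize}

Take a filling without errors, and let $j,j'$ be origins of the two speed $1$
tracks. The fourth constraint gives $b(2j-i)=a(i)$ for all $i$. When the origin
$j'$ is displayed at $i$, the track $b$ displays $b(2j'-i)=a(i+2(j-j'))$. Hence
the translate by $2(j-j')$ of a non-final row is a row containing the next
configuration. There is at least one $\#$, so the word contains $\square$, and
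each maximal $\square$-free factor is the input of an initial row. There are
finitely many rows and $\mathcal M$ never repeats a configuration. The
successors of this row therefore reach a final row, and the input is accepted.

For the second item, write the accepting computation on $\omega$ in rows of a
common width $w$, separated by single symbols $\#$. Put $\#$ everywhere else,
including at position $0$. Take $j=0$ and $b(i)=a(-i)$. As $N$ is odd, we can
translate the second clock so that $2(j-j')\equiv w+1\pmod N$.\qed
\end{proof}

\section{The Core Construction}\label{sec:core}

Throughout this section $T$ is an r.e.\ tree, and we are in one of two cases:
$G$ is one-ended, or $G$ is free of rank 2 with its standard generators. We
build a reversible CA $F_T$ with three layers, each of which reads only itself
and the previous ones.
\begin{itemize}
\item A \emph{static layer} cuts $G$ into pieces separated by gates, and draws
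belts that describe these pieces.
\item A \emph{checking layer} tests the descriptions and raises alarms.
\item A \emph{liquid layer} carries perturbations. It crosses a gate only after
a fault has been found in the corresponding description.
\end{itemize}
A Turing machine may not know the relations of $G$. A description therefore
lists the relations it relies on, and the belt traces each of them as a loop. If
a loop fails to close, a perturbation coming from outside can expose the fault.

\subsection{Definition}

\paragraph{Static layer.}
Each cell has \emph{ordinary slots} $(s,i)$, where $s\in S\cup\{1\}$ and
$1\le i\le30$, and \emph{special slots} $\sbeg$, $\send$, $\stap$ and
$\sguard_s$ for $s\in S$. The \emph{step} $\delta(e)$ of a slot $e$ is $s$ if
$e=(s,i)$, and $1$ if $e$ is special. A \emph{dart} is a pair made of a cell and
a slot. Let $\iota$ be the involution that fixes special darts and maps
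$(g,(s,i))$ to $(gs,(s^{-1},i))$.

The static state of a cell $g$ never changes. It consists of a permutation of
the slots of $g$, a set of \emph{active} slots, a \emph{pointer} in
$S\cup\{1\}$, and a \emph{letter} which is $0$, $1$ or empty. We require that
$\sbeg$ is active if and only if $\send$ is. A cell is \emph{void} if its
permutation is the identity and it has no active slot.

Together, the permutations form a permutation $\rho$ of the darts. Put
$\pi=\rho\circ\iota$. This permutation sends $(g,e)$ to a dart of the cell
$g\delta(e)$. Its orbits are called \emph{belts}.

Let $M(g)$ be the set of $s\in S$ such that $\sguard_s$ is active at $g$. For
$s\in M(g)$, the ordered pair $(g,gs)$ is a \emph{gate}, with \emph{source} $g$
and \emph{guard} $(g,\sguard_s)$. An edge is \emph{plain} if neither of its
orientations is a gate. The connected components of the graph of plain edges are
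the \emph{pieces}. The gate $(g,gs)$ \emph{leaves} the piece of $g$ and
\emph{enters} the piece of $gs$.

The \emph{message} at $g$ is obtained by following pointers from $g$ up to a
cell with pointer $1$, and concatenating the letters met. It is undefined if no
such cell is reached. We fix an injective computable binary coding
$\langle\sigma,R\rangle$ of the pairs made of a word $\sigma$ over $\N$ and a
finite set $R$ of words over $S$.

The \emph{label} $\lambda(g)$ consists of $M(g)$, the pointer and the letter of
$g$. An active dart $(g,e)$ \emph{reads} $(e,\lambda(g))$, and an inactive dart
reads $\square$. On a finite belt containing an inactive dart, a maximal run of
active darts is called a \emph{tour}.

\paragraph{Admissible words.}
For a set $R$ of words over $S$, write $u=_Rv$ if $u$ and $v$ are equal in the
group presented by the generators $S$ and the relators $ss^{-1}$ ($s\in S$)
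and $R$.

Consider a word $\omega=(e_1,\lambda_1)\cdots(e_n,\lambda_n)$ in which $\sbeg$
and $\send$ alternate, starting with $\sbeg$ and finishing with $\send$ if they
occur at all. A \emph{loop} is an interval of positions going from a $\sbeg$ to
the next $\send$. Let $R(\omega)$ be the set of words over $S$ spelled by the
steps of the loops. Let $u_j$ be the word $\delta(e_1)\cdots\delta(e_{j-1})$,
and let $M_j$ and $\theta_j$ be the set and the pointer recorded in $\lambda_j$.

A binary word is \emph{$R$-readable at $j$} if it is the concatenation of the
letters at positions $j=j_0,\dots,j_r$, where $\theta_{j_r}=1$ and, for $i<r$,
we have $\theta_{j_i}\ne1$ and $u_{j_{i+1}}=_Ru_{j_i}\theta_{j_i}$.

Put $R=R(\omega)$. We say that $\omega$ is \emph{admissible} if there are
$\sigma\in T$ and a set $J$ of at most $|T|$ positions with the following
properties.
\begin{enumerate}
\item[(A1)] For all $j\in J$ and $s\in S$, there is a position $k$ with
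$u_k=_Ru_js$ such that either $e_k=\sguard_{s^{-1}}$, or else $s^{-1}\notin M_k$
and ($k\in J$ or $s\in M_j$).
\item[(A2)] If $e_k=\sguard_s$, then $u_ks=_Ru_j$ for some $j\in J$, and
$\langle\sigma,R\rangle$ is $\emptyset$-readable at $k$.
\item[(A3)] If $j\in J$ and $M_j\ne\emptyset$, then some
$\langle\sigma',R'\rangle$ with $\sigma'\prec\sigma$ and $R'\subseteq R$ is
$R$-readable at $j$.
\item[(A4)] In the one-ended case, all loops come before all guard positions,
and all steps from the first $\sbeg$ or guard position onwards are plain. Here
the step at $j<n$ is plain if $\delta(e_j)\notin M_j$ and
$\delta(e_j)^{-1}\notin M_{j+1}$. In the free case, there is no loop and
$|M_k|=1$ at every guard position $k$.
\end{enumerate}
Informally, $J$ lists the cells of a piece, and the tour guards all the gates
entering that piece. Admissible words form an r.e.\ language, uniformly in $T$.
Its definition does not involve the word problem of $G$.

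\paragraph{Checking layer.}
Each dart holds an entry of each track of the test given by
Lemma~\ref{lem:test} for this language. At each time step, a track of speed $v$
is shifted by $\pi^v$. Errors at a dart $d$ are computed from $\pi^{-1}d$, $d$
and $\pi d$. There is one more track of speed $1$, ignored by the test and
called the \emph{signal}. Its entries are in $(\Z/m\Z)^2$, where $m$ is fixed
below.

A dart $d$ of a cell $g$ \emph{listens} to $\pi^{-1}d$, to the guards of all the
gates with source $g$, and also to $(g,\send)$ if $d=(g,\sbeg)$. Each dart has
two \emph{alarm} bits, updated by
\[
(\alpha(d),\beta(d))\longmapsto(\beta(d),\ \alpha(d)+\chi(d)\bmod2).
\]
Here $\chi(d)=1$ if there is an error at $d$ or if $d$ listens to a dart $d'$
with $\beta(d')=1$, and $\chi(d)=0$ otherwise. In a given orbit, a dart $d$ is
\emph{silent} if $\beta(d)=0$ at all large times.

\paragraph{Liquid layer.}
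Each dart $d$ has two more bits, a \emph{flag} $f(d)$ and a \emph{paint} $q(d)$.
A \emph{move} at a cell $g$ toggles one bit of an active dart $d$ of $g$, under
a condition. The moves are the following.
\begin{enumerate}
\item[(M1)] Toggle $f(d)$ if $\beta(d)=1$.
\item[(M2)] Toggle $f(d)$ if $f(d')=1$. There is one such move for each dart
$d'\ne d$ to which $d$ listens.
\item[(M3)] For $d=(g,\sbeg)$, toggle $f(d)$ if $q(d)=0$ and $q(g,\send)=1$. For
any other $d$, toggle $f(d)$ if $q(d)=1$ and $q(\pi^{-1}d)=0$.
\item[(M4)] For $d\ne\pi d$, toggle $q(d)$ if both of the following hold:
\begin{itemize}
\item $d$ is a $\sbeg$ dart, or $\pi^{-1}d$ is not an $\send$ dart and has
paint $1$;
\item $d$ is an $\send$ dart, or $\pi d$ has paint $0$.
\end{itemize}
\end{enumerate}
A move \emph{consults} the cells other than $g$ whose flags or paints it reads.
In (M4), a $\sbeg$ dart does not read its predecessor and an $\send$ dart does
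not read its successor. No condition depends on the bit being toggled.

A \emph{command} is $\idle$, $\wait$, $\push_s$ for some $s\in S$, or the name
of a move. We identify the set of commands with $\Z/m\Z$, with $\idle=0$. Each
cell holds two commands $c$ and $c'$. The liquid layer is updated in three
stages.
\begin{enumerate}
\item Each cell $g$ executes $c(g)$. A move is performed if it is available at
$g$, its condition holds, and all the cells it consults have $c=\idle$. The
command $\push_s$ adds $1$ to $c'(gs)$, unless $(g,gs)$ is a gate whose guard
has flag $0$. In all other cases nothing happens.
\item The values of $c$ and $c'$ are exchanged.
\item The signal at $(g,\stap)$ is added to $(c(g),c'(g))$.
\end{enumerate}

This completes the definition of $F_T$. It is computable from an index of $T$.

\begin{lemma}[reversibility]\label{lem:rev}
$F_T$ is reversible.
\end{lemma}
\begin{proof}
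The tracks are permuted. Once their old values are known, the new $\alpha$ gives
the old $\beta$, hence $\chi$, hence the old $\alpha$. Stages 2 and 3 of the
liquid update are then invertible. Stage 1 does not change $c$. It does not
change the bits on which an action depends either, because a cell executes only
one command, and a move can be performed only if the cells it consults are idle.
So the same actions can be recomputed after stage 1 and undone.\qed
\end{proof}

\begin{lemma}[silence]\label{lem:silent}
A silent dart listens only to silent darts. An active silent dart on a finite
belt lies on a tour whose word is admissible.
\end{lemma}
\begin{proof}
If $d$ is silent, then $\alpha(d)$ and $\beta(d)$ are eventually $0$, and so is
$\chi(d)$. This gives the first claim. If the belt of $d$ is finite, all its
darts are therefore silent, and it has no error at large times. By periodicity
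it has no error at all, and Lemma~\ref{lem:test} applies.\qed
\end{proof}

\subsection{Obstacles}

We first show that correct descriptions resist every perturbation.

\begin{proposition}\label{prop:obst}
If $T$ is infinite, then $F_T$ is not sensitive. If $T$ has an infinite branch,
then $F_T$ has an equicontinuous point.
\end{proposition}
\begin{proof}
Let $\sigma_1\prec\sigma_2\prec\cdots$ be an infinite chain in $T$ for the second
claim, and a chain with one term for the first. We build finite sets
$\emptyset=K_0\subset K_1\subset K_2\subset\cdots$ and a configuration $x$, one
level for each term of the chain. The set $K_1$ can be taken arbitrarily large.
The gates of level $k$ are all the edges going from $\partial K_k$ into $K_k$.
Their guards are placed on closed walks. The set $K_{k+1}$ is then chosen to
contain $K_k$, these walks, $\partial K_k$ and the ball of radius $k$. We will
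show that each $K_k$ is blocked by a finite restriction of $x$.

\paragraph{The walks in the one-ended case.}
We keep $P_k=K_k\setminus K_{k-1}$ and $G\setminus K_k$ connected. To obtain
$K_{k+1}$, add to $K_k$ a large finite connected subset of $G\setminus K_k$
containing $\partial K_k$, and then add all the finite components of the
complement. The set $K_1$ is obtained in the same way from a large ball.

At level $k$, choose a finite subtree $Q$ of $G\setminus K_k$ containing
$\partial K_k$, and a ray $\gamma$ in $G\setminus K_k$ that meets $Q$ only at
its first cell $g$. Put $V=P_k\cup\partial P_k\cup Q$. Let $R_k$ consist of
$R_{k-1}$ (with $R_0=\emptyset$) and of the words labelling simple cycles of
$V$. Then any two paths in $V$ with the same endpoints have labels that are
equal for $=_{R_k}$.

Write $\langle\sigma_k,R_k\rangle$ on an initial segment $\gamma'$ of $\gamma$,
with pointers following $\gamma$ and pointer $1$ at the last cell. The other
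cells of $Q$ have empty letters and point towards $g$ along $Q$. The walk of
level $k$ is the concatenation of four closed walks based at $g$.
\begin{enumerate}
\item A depth-first traversal of a spanning tree of $V$.
\item A trip along $\gamma$ and back. During this trip, each word of $R_k$ is
traced once from some cell of $\gamma$, between the $\sbeg$ and $\send$ darts of
that cell. These cells are chosen far enough apart, and far enough from $K_k$,
for the cycles to be disjoint and to avoid $K_k$.
\item A depth-first traversal of $Q\cup\gamma'$ that passes once through the
guard of each gate of level $k$.
\item A non-empty trip along $\gamma$ and back, with at most one ordinary step
equal to $1$ to adjust parity.
\end{enumerate}
The first three parts are active and the fourth is inactive. The labels along
the walk are not affected by later levels, since these only use pointers,
letters and gate sources outside $K_{k+1}$.

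The word of the active part is admissible. Take $\sigma=\sigma_k$, and let $J$
contain one position of part 1 for each cell of $P_k$. Part 2 is trivial for
$=_{R_k}$. Hence, at each position of part 1 and at each guard position, $u_j$
is equal for $=_{R_k}$ to the label of a path in $V$. This gives (A1) and the
first half of (A2). Part 3 reads the message using free cancellation only, which
gives the second half. The gate sources in $P_k$ are the cells of
$\partial K_{k-1}$, and their message $\langle\sigma_{k-1},R_{k-1}\rangle$ is
written inside $P_k$. This gives (A3). Parts 2 and 3 stay in $P_{k+1}$, whose
internal edges are plain. This gives (A4).

\paragraph{The walks in the free case.}
Each $K_k$ is a ball centred at $1$. For each $w\in\partial K_k$, write
$\langle\sigma_k,\emptyset\rangle$ on a geodesic going outwards from $w$. These
geodesics are disjoint. There is one walk for each component $P$ of
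$K_k\setminus K_{k-1}$, based at a cell of $\partial P\setminus K_k$. Its active
part is a depth-first traversal of the tree formed by $P$, $\partial P$ and the
geodesics starting in $\partial P\setminus K_k$. It passes through the guards of
the gates entering $P$. Its inactive part is a trip along an outward ray and
back, adjusted for parity as above. Here $=_\emptyset$ is equality in $G$, and
the word is admissible with the same choice of $\sigma$ and $J$.

\paragraph{The configuration.}
In both cases, choose the length of each inactive part so that the whole walk
passes the test (Lemma~\ref{lem:test}). An edge is crossed by at most three
walks, and at most nine times by each. So we can choose ordinary slots in such a
way that the sets $\{d,\iota d\}$ are pairwise disjoint, as $d$ runs over the
darts of all the walks.

For each walk $d_1,\dots,d_N$, put $\rho(\iota d_j)=d_{j+1}$, with indices
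modulo $N$. Extend this, cell by cell, to a permutation of the finite set of all
the $d_j$ and $\iota d_j$. Let $\rho$ fix every other dart. Each walk is now a
belt, and every belt is finite. Fill the tracks of the walks without errors. Set
all alarms, signals, flags, paints and commands to $0$. This defines $x$.

\paragraph{Blocking.}
Let $\Delta_k$ be the finite set of darts of the walks of level at most $k$. It
is closed under listening, because these walks lie in $K_{k+1}$, where all gate
sources are of level at most $k$. Let $\Delta$ be the closure under listening of
$\Delta_k$ together with all the darts of the cells of $K_k$. It is finite: a
dart listens only to its own belt, to guards (each of which lies in some
$\Delta_j$), and possibly to an unused $\send$ dart of its own cell. Let $D$ be
the set of cells carrying a dart of $\Delta$.

Consider any configuration equal to $x$ on $D$. Its checking layer on $\Delta$
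evolves as in $x$. In particular the alarms on $\Delta_k$ remain $0$, and so do
the signals at the taps of $K_k$. Whatever the commands are, the following
properties of $\Delta_k$ are preserved: all flags are $0$, all paints outside
loops are $0$, and the paints along each loop have the form $1^a0^b$. Indeed,
they rule out (M1), (M2) and (M3), and (M4) can only move the boundary between
$1^a$ and $0^b$ inside a loop. Simultaneous moves do not read each other's
toggled bits, so they can be considered one at a time.

Hence no push ever enters $K_k$. Both commands of each cell of $K_k$ stay
$\idle$, and the liquid layer on $K_k$ is constant. Thus $x_D$ blocks $K_k$.\qed
\end{proof}

\subsection{Infiltration}\label{sec:inf}

We now analyse an arbitrary blocking pattern. In this subsection,
$u\in\mathcal A^D$ blocks a non-empty set $E$, so that $E\subseteq D$. We let $y$
be an extension of $u$ in which all cells outside $D$ are void. Pieces, tours
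and silence refer to $y$.

A belt meeting $D$ uses only darts of $D$ and their images under $\iota$, so it
is finite. The darts of these belts listen only to one another. All active darts
are in $D$. A tour is \emph{sound} if its darts are silent and all the words
spelled by its loops are trivial in $G$. A gate is \emph{solid} if its guard
lies on a sound tour.

Our aim is to show that perturbations cross all other gates. We first bring them
to the boundary of a finite region.

\begin{lemma}[access]\label{lem:menger}
There are a finite set $I\supseteq D$ and pairwise disjoint rays in
$G\setminus I$, one starting from each cell of $\partial I$.
\end{lemma}
\begin{proof}
Choose a finite $I\supseteq D$ with $|\partial I|$ minimal. Let $B$ be a ball
containing $I\cup\partial I$. Suppose that $X\subseteq G\setminus I$ meets all
the paths from $\partial I$ to $G\setminus B$ in $G\setminus I$. The cells
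reachable from $I$ while avoiding $X$ form a finite superset of $I$ whose
boundary is contained in $X$. Hence $|X|\ge|\partial I|$. By Menger's theorem,
there are $|\partial I|$ disjoint paths from $\partial I$ to $G\setminus B$ in
$G\setminus I$. Let $B$ grow and apply K\"onig's lemma.\qed
\end{proof}

Put $C=\partial I$. Modify the permutations of $y$ along each ray so as to
create a belt that comes in from infinity along the ray, passes through the tap
of its first cell, and goes back along the ray. This affects neither $u$ nor the
belts meeting $D$. By choosing the initial signals on the new belts, we can
prescribe freely the signal at each tap of $C$ at each time. These choices
affect neither the alarms on active darts nor the signals at the taps of $I$.

Let $W_t$ be the set of states of the liquid layer on $I\cup C$ that occur at
time $t$ for some choice of these signals. Let $\Phi_t$ be the update of this
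layer on $I\cup C$ at time $t$, ignoring the signals at $C$ and all pushes to or
from the outside of $I\cup C$. As in Lemma~\ref{lem:rev}, $\Phi_t$ is a bijection
of a finite set. The true update differs from $\Phi_t$ only in the commands on
$C$, to which the signals give arbitrary values. So $W_{t+1}$ is obtained from
$\Phi_t(W_t)$ by changing the commands on $C$ in all possible ways. The sequence
$|W_t|$ is therefore non-decreasing and bounded, and
\begin{equation}\label{eq:stable}
W_{t+1}=\Phi_t(W_t)\quad\text{for all large }t.
\end{equation}

Let $C\subseteq A\subseteq I\cup C$, and let $\Lambda$ be a set of darts of
cells of $A$. Write $W_t^\Lambda$ for the set of states of $W_t$ in which all the
darts of $\Lambda$ have flag $1$. We say that $(A,\Lambda)$ is \emph{controlled}
if, for all large $t$, the set $W_t^\Lambda$ is non-empty and closed under
arbitrary changes of the commands $c,c'$ on $A$. The pair $(C,\emptyset)$ is
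controlled.

\begin{lemma}[control]\label{lem:control}
Let $(A,\Lambda)$ be controlled and let $w\in A$. The following holds for all
large $t$.
\begin{enumerate}
\item Let $z\in W_t^\Lambda$, and let $\mu$ be a move at $w$ whose condition
holds in $z$ at time $t$. If $\mu$ consults only cells of $A$ and toggles no
flag of $\Lambda$, then $\mu z\in W_t^\Lambda$.
\item Let $ws\in I$ with $s\in S$. If $(w,ws)$ is not a gate, or is a gate whose
guard is in $\Lambda$, then $(A\cup\{ws\},\Lambda)$ is controlled.
\item If a dart $d$ of $w$ has flag $1$ in some state of $W_t^\Lambda$, then
$(A,\Lambda\cup\{d\})$ is controlled.
\end{enumerate}
\end{lemma}
\begin{proof}
1. In $z$, set $c=\idle$ on $A\setminus\{w\}$. Let $z_0$ and $z_1$ be the states
obtained by also setting $c(w)=\wait$ and $c(w)=\mu$ respectively. Both are in
$W_t^\Lambda$, and $\Phi_t(z_1)\in W_{t+1}^\Lambda$. The cell $w$ is not idle in
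either state, so no move consulting it is performed. Hence $\Phi_t(\mu z_0)$ and
$\Phi_t(z_1)$ differ only in $c'(w)$, and $\Phi_t(\mu z_0)\in W_{t+1}$. By
(\ref{eq:stable}) and injectivity, $\mu z_0\in W_t$. This state is in
$W_t^\Lambda$, and we can restore the original commands on $A$.

2. We may assume $ws\notin A$. Repeat the previous argument with the command
$\push_s$, taking for $\mu$ the addition of $1$ to $c'(ws)$. It shows that
$W_t^\Lambda$ is closed under changes of $c'(ws)$. Now let
$z'\in W_{t+1}^\Lambda$. After changing $c'$ on $A$, we may assume by
(\ref{eq:stable}) that $z'=\Phi_t(z)$, where $z\in W_t$ has $c=\idle$ on $A$.
Then $z\in W_t^\Lambda$. Changing $c'(ws)$ in $z$ changes $c(ws)$ in $z'$ by the
same amount, and nothing else. After restoring the commands on $A$, we see that
$W_{t+1}^\Lambda$ is closed under changes of $c(ws)$.

3. Closure under changes of commands is inherited. If we set $c=\idle$ on $A$
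before applying $\Phi_t$, the flags on $A$ do not change. So
$W_{t'}^{\Lambda\cup\{d\}}$ is non-empty for all $t'\ge t$.\qed
\end{proof}

\begin{lemma}[infiltration]\label{lem:infil}
There is a finite set $U\supseteq E$ such that every edge going from
$\partial U$ into $U$ is a solid gate.
\end{lemma}
\begin{proof}
Take a controlled pair $(A,\Lambda)$ with $A$ maximal, and put $U=I\setminus A$.
At large times, the commands at a cell of $A$ take different values in different
extensions of $u$. So $E\subseteq U$. Let $(w,v)$ be an edge with $v\in U$ and
$w\notin U$. Then $w\in A$. By maximality and Lemma~\ref{lem:control}(2), this
edge is a gate. In particular, no plain edge leads from $A$ to $U$.

Let $d$ be the guard of $(w,v)$, and suppose that the gate is not solid. We will
find, at an arbitrarily large time $t$, a state of $W_t^\Lambda$ with $f(d)=1$.
Items 3 and 2 of Lemma~\ref{lem:control} then contradict maximality. We start
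from any state of $W_t^\Lambda$ and apply moves by item 1. We toggle a flag only
when it is $0$, so the flags of $\Lambda$ are never touched.

If $d$ is not silent, choose $t$ with $\beta(d)=1$ and use (M1).

Otherwise, $d$ lies on an admissible tour having a loop $\ell$ that spells a
non-trivial element of $G$. We are then in the one-ended case. By (A4), all the
cells of the tour from the beginning of $\ell$ to $d$ are in $A$. The loop
$\ell$ starts at some dart $(g,\sbeg)$ and ends at a cell other than $g$. The
dart $(g,\send)$ is active, and it is silent because $(g,\sbeg)$ listens to it.
So it ends a loop $\ell'\ne\ell$ of some admissible tour. By (A4) again, all the
cells of $\ell'$ are in $A$.

If the paints along $\ell$ or along $\ell'$ are not of the form $1^a0^b$, then
(M3) raises a flag on that loop. Otherwise, use (M4) to set all the paints of
$\ell$ to $0$ and all the paints of $\ell'$ to $1$. Then (M3) raises the flag of
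$(g,\sbeg)$. Finally, (M2) propagates a flag forwards along $\ell'$, from
$(g,\send)$ to $(g,\sbeg)$, and forwards along the tour of $\ell$ up to $d$. In
every case we obtain $f(d)=1$.\qed
\end{proof}

It remains to understand what solid gates can enclose. A piece is \emph{solid}
if some solid gate enters it.

\begin{lemma}[solid pieces]\label{lem:piece}
Each solid piece $P$ has a node $\sigma(P)\in T$ such that the following holds.
\begin{enumerate}
\item $P$ is finite, $|P|\le|T|$ and $P\cup\partial P\subseteq D$. All the gates
entering $P$ are solid. Their sources have the same message, which has the form
$\langle\sigma(P),R\rangle$ and is written inside $D$.
\item Every gate leaving $P$ is solid and enters a piece $P'$ with
$\sigma(P')\prec\sigma(P)$.
\item In the one-ended case, the sources of the gates entering $P$ lie in a
single piece. In the free case, each of them is the source of only one gate.
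\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be a sound tour containing the guard of a gate entering $P$. Let $g$
be its first cell, and let $\sigma$, $R$ and $J$ witness its admissibility.
Position $j$ lies at the cell $gu_j$. Since $\tau$ is sound, $=_R$ implies
equality in $G$, and a word that is $R$-readable at a position is the actual
message there.

By (A1), the set $\{gu_j:j\in J\}$ is closed under plain edges, and by (A2) it
meets $P$. So it contains $P$. By (A1), the tour visits $\partial P$ and contains
the guard of every gate entering $P$. With (A2), this gives item 1 for
$\sigma(P)=\sigma$. Item 3 follows from (A4).

Consider a gate with source $v\in P$. The tour $\tau$ visits $v$, so the guard
of this gate is silent. It lies on an admissible tour $\tau'$, with witnesses
$\sigma'$ and $R'$. By (A2) for $\tau'$, the word $\langle\sigma',R'\rangle$ is
$\emptyset$-readable at this guard. It is therefore the actual message at $v$,
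whether or not $\tau'$ is sound. Now (A3) for $\tau$ gives $\sigma'\prec\sigma$
and $R'\subseteq R$. So $\tau'$ is sound, and item 2 follows.\qed
\end{proof}

\begin{lemma}[no hole]\label{lem:hole}
Every cell of $E$ lies in a solid piece.
\end{lemma}
\begin{proof}
Let $Y$ be the union of the solid pieces and let $U$ be as in
Lemma~\ref{lem:infil}. Suppose that $U\setminus Y$ is non-empty, and let $Z$ be
one of its connected components. Consider an edge $(z,v)$ with $z\in Z$ and
$v\notin Z$. If $v\notin U$, then $(v,z)$ is a solid gate, contradicting
$z\notin Y$. So $v\in Y$ and the edge is not plain. By Lemma~\ref{lem:piece}(2),
$(v,z)$ is not a gate. Thus every edge going out of $Z$ is a gate entering a
solid piece. In particular, $Z$ is a union of pieces.

In the free case, Lemma~\ref{lem:piece}(3) shows that each cell of $Z$ has at
most one neighbour outside $Z$. This is impossible for a finite non-empty subset
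of the $4$-regular tree.

In the one-ended case, take a ray starting in $Z$. Let $z$ be its last cell in
$Z$, and let $P$ be the solid piece containing the next cell. Let $K$ be the
union of $P$ and of all the pieces reached from $P$ by repeatedly following
gates. By Lemma~\ref{lem:piece}(1,2), these pieces are solid and $K$ is finite.

An edge going out of $K$ is the reverse of a gate entering some piece $P'$ of
$K$. If $P'\ne P$, then some gate entering $P'$ has its source in $K$. By
Lemma~\ref{lem:piece}(3), all of them do, which is a contradiction. So $P'=P$,
and by the same item the edge leads to the piece of $z$, which is contained in
$Z$. Since the ray eventually leaves $K$, it comes back to $Z$. This contradicts
the choice of $z$.\qed
\end{proof}

\subsection{Topological Dynamics Properties}

\begin{proposition}\label{prop:sens}
If $T$ is finite, then $F_T$ is sensitive.
\end{proposition}
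\begin{proof}
Suppose that some pattern blocks the ball $E$ of radius $|T|^2$, and take $y$ as
in Section~\ref{sec:inf}. Let $P_0$ be the piece containing $1$. If $P_i$ is
solid, let $P_{i+1}$ be the piece containing the source of a gate entering
$P_i$. Solid pieces have at most $|T|$ cells, so $P_i$ meets the ball of radius
$i|T|$. By Lemma~\ref{lem:hole}, the pieces $P_0,\dots,P_{|T|}$ are all solid.
Then $\sigma(P_0)\prec\cdots\prec\sigma(P_{|T|})$ are $|T|+1$ distinct nodes of
$T$, a contradiction.\qed
\end{proof}

\begin{proposition}\label{prop:branch}
If $x$ is an equicontinuous point of $F_T$, then $T$ has an infinite branch that
is computable from $x$, viewed as a function on words over $S$.
\end{proposition}
\begin{proof}
Every finite set $E$ is blocked by some $x_D$. Take $y$ as in
Section~\ref{sec:inf}. By Lemmas~\ref{lem:hole} and~\ref{lem:piece}(1), each
piece of $y$ meeting $E$ is solid. It is also a piece of $x$, with the same
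entering gates and the same messages at their sources.

Since $E$ is arbitrary, every piece $P$ of $x$ is entered by a gate, and the
messages of $x$ at the sources of these gates determine a node $\sigma(P)\in T$.
Suppose that a gate leaves $P'$ and enters $P$. Taking for $E$ its two
endpoints, we get $\sigma(P)\prec\sigma(P')$ from Lemma~\ref{lem:piece}(2).

Now start from the cell $1$. Search along plain edges for a gate entering the
current piece, read the message at its source, and repeat from that source. This
enumerates an infinite increasing chain in $T$.\qed
\end{proof}

\section{The Classification on Grids and Groups}

We first collect the properties of the construction.

\begin{theorem}\label{thm:tree}
Let $G$ be a finitely generated group that is not virtually cyclic. From an
index of an r.e.\ tree $T$, one can compute a reversible CA $F_T$ on $G$ such
that:
\begin{itemize}
\item $F_T\in\sensi$ if $T$ is finite;
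\item $F_T\in\nono$ if $T$ is infinite and has no infinite branch;
\item $F_T\in\equpt$ if $T$ has an infinite branch.
\end{itemize}
\end{theorem}
\begin{proof}
If $G$ is one-ended or free of rank 2, this follows from Lemma~\ref{lem:rev} and
Propositions~\ref{prop:obst}, \ref{prop:sens} and~\ref{prop:branch}. Otherwise
$G$ contains a free group of rank 2, and we apply
Proposition~\ref{prop:lift}.\qed
\end{proof}

The main theorem of \cite{st} can now be strengthened as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group that is not virtually cyclic. The
following statements hold both for the three classes and for their restrictions
to reversible CA.
\begin{enumerate}
\item $\equpt$ is $\Sigma^1_1$-hard, $\nono$ is $\Pi^1_1$-hard and $\sensi$ is
$\Sigma^0_2$-hard.
\item No $\Sigma^1_1$ set contains $\nono$ and is disjoint from $\equpt$. No
$\Pi^0_2$ set contains $\sensi$ and is disjoint from $\equpt$, and none contains
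$\sensi$ and is disjoint from $\nono$.
\item If $G$ has decidable word problem, in particular if $G=\Z^d$ with $d\ge2$,
then $\equpt$ is $\Sigma^1_1$-complete and $\nono$ is $\Pi^1_1$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The set of indices of r.e.\ trees having an infinite branch is
$\Sigma^1_1$-complete \cite{rogers}. Adding all the words of length $1$ makes a
tree infinite without changing its infinite branches. By
Theorem~\ref{thm:tree}, $\equpt$ is $\Sigma^1_1$-hard, and any set containing
$\nono$ and disjoint from $\equpt$ is $\Pi^1_1$-hard.

Finiteness of an r.e.\ set $X\subseteq\N$ is $\Sigma^0_2$-complete
\cite{rogers}. Consider the tree $\{0^n:n\le|X|\}$, and the tree made of the
empty word and of the one-letter words $n\in X$. If $X$ is finite, both give CA
in $\sensi$. Otherwise the first gives a CA in $\equpt$ and the second a CA in
$\nono$. So any set containing $\sensi$ and disjoint from one of the other two
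classes is $\Sigma^0_2$-hard. All the CA used are reversible. This proves items
1 and 2.

If the word problem is decidable, the relation ``$u$ blocks $E$'' is $\Pi^0_1$.
A CA is in $\equpt$ when there exists $x$ such that, for all $E$, some $x_D$
blocks $E$. This is a $\Sigma^1_1$ condition. Sensitivity is $\Sigma^0_3$, so
$\nono$ is $\Pi^1_1$. Finally, reversibility is r.e., since one can search for an
inverse CA.\qed
\end{proof}

Table~\ref{tab:summary} gives the resulting picture on grids.

\begin{table}
\centering
\caption{Complexity of the three classes on $\Z^d$.}\label{tab:summary}
\begin{tabular}{l|c|c|c}
 & $\sensi$ & $\equpt$ & $\nono$\\
\hline
$d=1$ & \ $\Pi^0_2$-complete \cite{fs}\ & \ $\Sigma^0_2$-complete \cite{fs}\
 & \ empty \cite{kurka}\\
$d\ge2$ & $\Sigma^0_3$-complete \cite{fs} & $\Sigma^1_1$-complete
 & \ $\Pi^1_1$-complete\\
$d\ge2$, reversible\ & \ $\Sigma^0_2$-hard, in $\Sigma^0_3$\
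 & $\Sigma^1_1$-complete & \ $\Pi^1_1$-complete
\end{tabular}
\end{table}

Sablik and Theyssier \cite{st} also built a CA having equicontinuous points but
no recursive one. This too can be pushed past the arithmetical hierarchy.

\begin{corollary}
For every $d\ge2$, there is a reversible CA on $\Z^d$ that has equicontinuous
points, none of which is hyperarithmetical.
\end{corollary}
\begin{proof}
Take Kleene's recursive tree that has infinite branches but no hyperarithmetical
one \cite{rogers}, and apply Propositions~\ref{prop:obst}
and~\ref{prop:branch}.\qed
\end{proof}

We finish with the question of where the dichotomy holds.

\begin{corollary}\label{cor:dicho}
For a countable group $G$, the following are equivalent:
\begin{enumerate}
\item every CA on $G$ is sensitive or has an equicontinuous point;
\item every reversible CA on $G$ is sensitive or has an equicontinuous point;
\item every finitely generated subgroup of $G$ is virtually cyclic.
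\end{enumerate}
\end{corollary}
\begin{proof}
Clearly 1 implies 2. If 3 fails, apply Theorem~\ref{thm:tree} on a finitely
generated subgroup that is not virtually cyclic, with the tree of all words of
length at most $1$. By Proposition~\ref{prop:lift}, the lift to $G$ is a
reversible CA in $\nono$, so 2 fails.

Assume 3. Any CA on $G$ is the lift of a CA on the subgroup generated by its
neighbourhood. If this subgroup is finite, all configurations are equicontinuous
points. Otherwise it is virtually $\Z$, and on such a group every non-sensitive
CA has an equicontinuous point \cite[Theorem 1]{at}. We conclude with
Proposition~\ref{prop:lift}.\qed
\end{proof}

\section{Future Work}

One entry of Table~\ref{tab:summary} is not sharp: we have not determined the
exact complexity of sensitivity for reversible CA. Our obstacles carry finite
certificates of their validity. A proof of $\Sigma^0_3$-hardness would need
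obstacles whose validity is a genuinely $\Pi^0_1$ property, and it is not clear
how to run the required unbounded computation reversibly in arbitrary
surroundings. The following questions remain.
\begin{itemize}
\item Is sensitivity $\Sigma^0_3$-complete for reversible CA on $\Z^2$?
\item Is sensitivity of general CA $\Sigma^0_3$-hard on every finitely generated
group that is not virtually cyclic?
\item Our alphabets are very large. Is there a reversible CA in $\nono$ on
$\Z^2$ with two states?
\end{itemize}

\end{document}
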